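\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Local smoothing for water waves]
{Three dimensional gravity-capillary waves: Large Data and Local Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we prove the Kato smoothing effect, with a gain of $1/4$ derivative, for large gravity-capillary water waves in three and higher dimensions whose free surface is nontrapping. The solutions need only belong to the unweighted Sobolev spaces of the Cauchy theory of Alazard--Burq--Zuily. Both the nontrapping condition and the exponent $1/4$ are shown to be sharp. As a consequence we obtain Strichartz estimates with the same gain as for the linear equation. Such estimates were previously known for two dimensional fluids. The proof adapts the multiplier construction introduced by Marzuola--Metcalfe--Tataru for quasilinear Schr\"odinger equations.
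\end{abstract}

\maketitle

\section{History of the Problem and Discussion of Main Results}

In this article we study dispersive smoothing for water waves of large amplitude. The fluid is incompressible and irrotational, and fills the region $\{-h<y<\eta(t,x)\}$, where $x\in\R^d$ and $0<h\le\infty$. We take $d\ge2$, the physical case being $d=2$. Let $\psi$ be the trace of the velocity potential on the free surface, $G(\eta)$ the Dirichlet--Neumann operator, and $g\ge0$ the gravity. With unit surface tension, the equations are
\begin{equation}\label{ww}
\left\{\begin{aligned}
&\p_t\eta=G(\eta)\psi,\\
&\p_t\psi+g\eta-\nabla\cdot\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}
+\frac12|\nabla\psi|^2-\frac{(G(\eta)\psi+\nabla\eta\cdot\nabla\psi)^2}{2(1+|\nabla\eta|^2)}=0 .
\end{aligned}\right.
\end{equation}
Alazard, Burq and Zuily \cite{ABZ} solved the Cauchy problem in
\[
\cH^s=H^{s+\frac12}(\R^d)\times H^s(\R^d),\qquad s>2+\frac d2 .
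\]
By a \emph{solution} we always mean $U=(\eta,\psi)\in C([0,T];\cH^s)$ satisfying \eqref{ww} and $\inf(\eta+h)>0$.

At high frequency, the linearization of \eqref{ww} at rest behaves like $\p_t+i|D|^{3/2}$. A wave of frequency $\lambda$ crosses a unit ball in time $\lambda^{-1/2}$, so linear waves gain $1/4$ derivative locally in space and on average in time. For the nonlinear problem with $d=1$, this effect was found by Christianson, Hur and Staffilani \cite{CHS}, and it was proved in \cite{ABZ} for all $s>5/2$.

For $d\ge2$ the closest result we know is due to Zhu \cite{Zhu}. He works in weighted Sobolev spaces with $s>3+\frac d2$, and shows under a nontrapping condition that spatial decay of the data is converted into microlocal regularity. This gives no gain for general data in $\cH^s$. To our knowledge the Kato estimate itself has remained open for $d\geq 2$.

There are three obstacles. First, short waves follow the geodesics of the free surface, and these can be trapped. Second, the classical escape functions of Craig--Kappeler--Strauss \cite{CKS} and Doi \cite{Doi} require a rate of decay for the metric, and a surface in $H^{s+1/2}$ has none. Third, near the threshold $s=2+\frac d2$ the metric is little better than $C^{3/2}$. This is too rough for both the Cauchy--Lipschitz theorem and the sharp G{\aa}rding inequality.

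The first two obstacles also arise for quasilinear Schr\"odinger equations. There Marzuola, Metcalfe and Tataru \cite{MMT3} overcame them, for $C^2$ metrics, by assuming summability over unit cubes in place of decay. They estimate in turn the incoming waves, the waves in a compact set, and the exterior waves. We follow their strategy. For water waves the summability need not be assumed, as it follows from the equation.

\begin{defn}
The surface $\eta$ is \emph{nontrapping} if every unit speed geodesic of the graph $\{y=\eta(x)\}$ tends to infinity in both directions. Otherwise it is \emph{trapping}.
\end{defn}

Geodesics are unique at our regularity, see Lemma~\ref{l:flow}. With $\Lambda=\la D\ra$, we measure local smoothing in the translation invariant norm
\[
\|u\|_{X^\sigma}=\sup_{x_0\in\R^d}\ \sup_{\ell\ge1}\ \ell^{-\frac12}\|\Lambda^\sigma u\|_{L^2([0,T]\times B(x_0,\ell))}.
\]
Our main result is the following.

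\begin{thm}\label{t:main}
Let $s>2+\frac d2$, and let $U$ be a solution on $[0,T]$.

a) The set of times at which $\eta(t)$ is nontrapping is open in $[0,T]$.

b) If $\eta(t)$ is nontrapping for all $t\in[0,T]$, then $\eta\in X^{s+\frac34}$ and $\psi\in X^{s+\frac14}$. In particular
\[
\la x\ra^{-\frac12-\delta}(\eta,\psi)\in L^2\big([0,T];H^{s+\frac34}\times H^{s+\frac14}\big),\qquad\delta>0 .
\]
\end{thm}

Neither the hypothesis nor the exponent can be improved.

\begin{thm}\label{t:sharp}
Let $s>2+\frac d2$ and $\eta_0\in H^{s+\frac12}$, with $\inf(\eta_0+h)>0$. For all $\psi_0$ in a dense $G_\delta$ subset of $H^s$, the solution with data $(\eta_0,\psi_0)$ has the following properties for every $T>0$ in its lifespan.

a) If $\eta_0$ is trapping, then $U\notin L^2([0,T];\cH^{s+\frac14}_{loc})$.

b) In all cases, $U\notin L^2([0,T];\cH^{s+\sigma}_{loc})$ for every $\sigma>\frac14$.
\end{thm}

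Thus \emph{all solutions with initial surface $\eta_0$ gain $1/4$ derivative on some initial time interval if and only if $\eta_0$ is nontrapping.} For the linear Schr\"odinger equation with a smooth metric, the necessity of nontrapping is due to Doi \cite{Doi2}.

We now turn to Strichartz estimates, for exponents
\begin{equation}\label{adm}
\frac2p+\frac dr=\frac d2,\qquad 2<p<\infty .
\end{equation}
The linear flow maps $H^s$ into $L^pW^{s-\frac1{2p},r}$. For $d=1$ the corresponding nonlinear estimate was proved for sufficiently smooth solutions in \cite{ABZ2}. For $d\ge2$ the largest gain known to us is that of the semiclassical estimate of Nguyen \cite{Ng}, which corresponds to a loss of $\frac1p$ derivatives instead of $\frac1{2p}$. See also \cite{dPN,Ai} for rougher solutions. Below, $V$ is the horizontal velocity at the surface.

\begin{thm}\label{t:str}
Let $s>\frac52+\frac d2$, let $(p,r)$ satisfy \eqref{adm}, and set $\sigma_0=s-\frac1{2p}$. Let $U$ be a solution whose surface is nontrapping for all $t\in[0,T]$.

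a) For every $\zeta\in C_c^\infty(\R^d)$ we have $\zeta U\in L^p([0,T];W^{\sigma_0+\frac12,r}\times W^{\sigma_0,r})$, with a bound which is uniform over the translates of $\zeta$.

b) If in addition $\la x\ra\nabla\eta$ and $\la x\ra V$ belong to $L^\infty([0,T];W^{2,\infty})$, then
\[
U\in L^p\big([0,T];W^{\sigma+\frac12,r}(\R^d)\times W^{\sigma,r}(\R^d)\big)\qquad\text{for all }\sigma<\sigma_0 .
\]
\end{thm}

As $p\to2$, the gain over the Sobolev embedding tends to $3/4$, compared with $1/2$ for the semiclassical estimate. Solutions with the decay required in b) are constructed in \cite{Zhu}. We do not know whether b) holds with $\sigma=\sigma_0$.

\begin{rem}
For $T\le1$ the proof bounds the norms in Theorem~\ref{t:main} by $e^{C(M)L}$. Here $M$ controls the size of $U$, and $L$ is the length of the longest geodesic in a suitable ball, see Section~\ref{s:nontrap}. No bound uniform in $T$ is claimed.
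\end{rem}

\begin{rem}
Both alternatives occur. Surfaces which are small in $H^{s+\frac12}$ are nontrapping, by the proof of Lemma~\ref{l:escape}. So are radial surfaces $\eta=f(|x|)$ of any size. Indeed, along a geodesic with angular momentum $\beta$, the radius $\varrho=|x|$ satisfies $(1+f'^2)\dot\varrho^2+\beta^2\varrho^{-2}=1$.

For a trapping example, place two copies of a radial bump $Nf\geq 0$, supported in a unit ball, at $\pm2e_1$. Take $f$ nonconstant on $[\frac12,1]$. In the totally geodesic $(x_1,x_2)$ plane, follow the geodesic leaving $(0,\beta)$ in the direction $e_1$. Its point of closest approach to $2e_1$ has polar angle
\[
\Theta(\beta)=\int_\beta^\infty\frac{\beta\sqrt{1+N^2f'(\varrho)^2}}{\varrho\sqrt{\varrho^2-\beta^2}}\,d\varrho ,
\]
measured at $2e_1$ from the direction $-e_1$. We have $\Theta(1)=\pi/2$, and $\Theta(\frac12)>\pi$ for large $N$. When $\Theta(\beta)=\pi$ the geodesic meets both axes orthogonally, so it is closed by symmetry.
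\end{rem}

The paper is organized as follows. Section~\ref{s:spaces} recalls the paradifferential calculus and the reduction of \cite{ABZ}, and Section~\ref{s:outline} describes the argument. In Section~\ref{s:max} we prove the summability of the metric. Section~\ref{s:nontrap} deals with the geodesic flow. The multiplier is constructed in Section~\ref{s:lin}, where the linear smoothing estimate is proved. The three theorems are then established in Sections~\ref{s:p1}, \ref{s:p2} and \ref{s:p3}.

\section{Function Spaces and Notations}\label{s:spaces}

\subsection{Paradifferential operators}
An operator has \emph{order} $m$ if it maps $H^{\sigma+m}$ into $H^\sigma$ for all $\sigma\in\R$. We write $b\in\Gamma^m_\rho$ if
\[
\|\p_\xi^\alpha b(\cdot,\xi)\|_{W^{\rho,\infty}}\le C_\alpha|\xi|^{m-|\alpha|},\qquad|\xi|\ge\tfrac12 ,
\]
and $T_b$ denotes the associated paradifferential operator. We set $H_bq=\{b,q\}=\p_\xi b\cdot\p_xq-\p_xb\cdot\p_\xi q$. For $b\in\Gamma^m_\rho$ and $b'\in\Gamma^{m'}_\rho$ we use the following standard facts \cite{Met,Taylor}.

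\begin{enumerate}
\item[(P1)] $T_b$ has order $m$. It also maps $W^{\sigma+m,r}$ into $W^{\sigma,r}$ for $1<r<\infty$.
\item[(P2)] If $0<\rho\le1$, then $T_bT_{b'}-T_{bb'}$ has order $m+m'-\rho$, and $T_b^*-T_{\bar b}$ has order $m-\rho$.
\item[(P3)] If $\rho=\frac32$, then $i[T_b,T_{b'}]-T_{\{b,b'\}}$ has order $m+m'-\frac32$.
\item[(P4)] If $b\in\Gamma^m_\rho$ for all $\rho$, then $T_b$ equals the corresponding pseudodifferential operator modulo a smoothing one. If also $b\ge0$ and $m\le1$, then $\Re\la T_bu,u\ra\ge-C\|u\|_{L^2}^2$.
\end{enumerate}
The constants depend polynomially on finitely many seminorms of the symbols.

Fix a smooth partition of unity $\chi_k=\chi(\cdot-k)$, $k\in\Z^d$, with $\chi$ compactly supported, and define
\[
\|u\|^2_{\ell^2L^\infty H^\sigma}=\sum_k\sup_{t\in[0,T]}\|\chi_ku(t)\|_{H^\sigma}^2 .
\]
We call an operator \emph{pseudolocal} if it is a finite sum of products of paradifferential operators and of operators with symbols in the classes $S^m_{1,0}$. The kernel of each factor is smooth and rapidly decreasing away from the diagonal. Hence a pseudolocal operator $K$ of order $m$ satisfies
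\begin{equation}\label{local}
\|\chi_kKu\|_{H^\sigma}\le C_N\sum_l\la k-l\ra^{-N}\|\chi_lu\|_{H^{\sigma+m}}\qquad\text{for all }N .
\end{equation}
It follows that a bounded family $K(t)$ of such operators maps $X^{\sigma+m}$ into $X^\sigma$, and $\ell^2L^\infty H^{\sigma+m}$ into $\ell^2L^\infty H^\sigma$.

\subsection{The paradifferential equation}
By subdividing the time interval we may assume $T\le1$. Given a solution, we fix $M$ such that
\[
\|U\|_{L^\infty\cH^s}\le M,\qquad\eta+h\ge M^{-1}.
\]
Implicit constants, and the constants $C$ and $c$, may depend on $M,d,s,g,h$. We set
\[
B=\frac{G(\eta)\psi+\nabla\eta\cdot\nabla\psi}{1+|\nabla\eta|^2},\qquad V=\nabla\psi-B\nabla\eta,\qquad
a=\Big(|\xi|^2-\frac{(\nabla\eta\cdot\xi)^2}{1+|\nabla\eta|^2}\Big)^{\frac12}.
\]
The symbol $a$ is the length of $\xi$ in the metric of the surface, so $H_a$ generates the unit speed geodesic flow. The next theorem collects what we use from \cite[Sections 3--6]{ABZ}; see also \cite{dPN2}.

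\begin{thm}[\cite{ABZ}]\label{t:abz}
Let $s>2+\frac d2$.

a) Data which are bounded in $\cH^s$, with $\eta_0+h$ bounded below by a positive constant, have unique solutions on a common time interval and with a common bound $M$. On such a set of data, the solution in $C([0,T];\cH^{s-\frac32})$ depends continuously on the data.

b) For any solution, $B$, $V$ and $\p_t\eta$ are bounded in $L^\infty H^{s-1}$ by $C(M)$.

c) There are symbols $\pi_{\frac12},\pi_0,\pi_{-\frac12},\gamma_{\frac12}$, homogeneous in $\xi$ of the indicated degrees, with the following properties. The first two are positive smooth functions of $(\nabla\eta,\xi)$. The last two are linear in $\nabla^2\eta$, with coefficients smooth in $(\nabla\eta,\xi)$. The operators $T_{\pi_{1/2}+\pi_{-1/2}}$ and $T_{\pi_0}$ preserve real functions. If
\[
\Phi=T_{\pi_{1/2}+\pi_{-1/2}}\eta+iT_{\pi_0}(\psi-T_B\eta),\qquad A=T_{a^{3/2}+\gamma_{1/2}+V\cdot\xi},
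\]
then $A-A^*$ has order $0$, and
\begin{equation}\label{para}
(\p_t+iA)\Phi=F,\qquad\|\Phi\|_{L^\infty H^s}+\|F\|_{L^\infty H^s}\lesssim1 .
\end{equation}
\end{thm}

By (P2) we can recover $U$ from $\Phi$:
\begin{equation}\label{inverse}
\eta=T_{1/\pi_{1/2}}\Re\Phi+K_1\eta,\qquad
\psi-T_B\eta=T_{1/\pi_0}\Im\Phi+K_2(\psi-T_B\eta),
\end{equation}
where $K_1$ and $K_2$ are pseudolocal of order $-1$.

The Sobolev embedding gives $a\in\Gamma^1_{3/2}$, $\p_ta\in\Gamma^1_0$, $\gamma_{1/2}\in\Gamma^{1/2}_{1/2}$ and $V\in W^{1,\infty}$. Hence by (P2) and (P3),
\begin{equation}\label{comm}
i[A,T_b]-T_{\{a^{3/2},b\}}\ \text{ has order $m$ whenever }b\in\Gamma^m_{3/2}.
\end{equation}
Suppose now that $(\p_t+iA)w=f$, $q\in\Gamma^0_{3/2}$ and $\p_tq\in\Gamma^0_0$. Then \eqref{comm} yields
\begin{equation}\label{virial}
\Big|\frac d{dt}\la T_qw,w\ra-\la T_{\{a^{3/2},q\}}w,w\ra\Big|\le C_q\|w\|_{L^2}\big(\|w\|_{L^2}+\|f\|_{L^2}\big).
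\end{equation}
The computation is legitimate if $w\in C([0,T];H^2)$, or if $w\in C([0,T];L^2)$ and $q$ has compact support in $\xi$.

\section{Outline of the Proof}\label{s:outline}

{\bf 1. Reduction to a multiplier construction.} By \eqref{para} and \eqref{virial}, it is enough to find a bounded symbol $q$ which increases along the geodesic flow, and for which a G{\aa}rding inequality holds.

\medskip
{\bf 2. Summability of the metric.} The metric differs from the flat one by a term quadratic in $\nabla\eta$. At each time this difference is therefore summable over unit cubes. We need a single integrable majorant $\mu(x)$, valid for all times. Taking the supremum in time inside the sum costs $1/4$ derivative, which we can afford.

\medskip
{\bf 3. Quantifying nontrapping.} As in \cite{MMT3}, we choose $R$ so that $\mu$ has small integral outside $B_{R/2}$, and let $L$ bound the length of geodesics in $\bar B_{8R}$. The metric is not $C^{1,1}$, but by the Gauss equation its curvature is bounded. So the flows of the regularized surfaces are Lipschitz, with a constant $e^{CL}$ that does not depend on the regularization.

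\medskip
{\bf 4. Three multipliers.} Without a rate of decay, large spheres need not be convex, and the usual radial multiplier is not available. We use instead a sum $q_{ext}+C_1q_{comp}+C_2q_{in}$, modelled on the three stages in \cite{MMT3}. The first term has the wrong sign only in $B_R$. The second corrects this, and has the wrong sign only on incoming rays. The third corrects that, and has the right sign everywhere.

\medskip
{\bf 5. The G{\aa}rding inequality.} The commutator has a $C^{1/2}$ symbol which degenerates at infinity. We split it into a smooth nonnegative symbol and the square of a $C^{1/2}$ symbol. The quadratic dependence on $\nabla\eta$ is used again here.

\medskip
{\bf 6. The remaining theorems.} Theorem~\ref{t:sharp} follows by propagating a wave packet along a geodesic and applying Baire's theorem. For Theorem~\ref{t:str} we sum short time dispersive estimates with the help of local smoothing, following Staffilani--Tataru \cite{ST} and Bouclet--Tzvetkov \cite{BT}.

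\section{A maximal function estimate}\label{s:max}

The estimate in this section does not require nontrapping.

\begin{prop}\label{p:max}
Every solution satisfies $\|\eta\|_{\ell^2L^\infty H^{s+\frac14}}\lesssim1$.
\end{prop}

\begin{proof}
Let $v=\Lambda^{s-\frac14}\Phi$. By \eqref{para} and \eqref{comm},
\[
(\p_t+iA)v=F',\qquad\|v\|_{L^\infty H^{1/4}}+\|F'\|_{L^\infty H^{-1/4}}\lesssim1 .
\]
If $\zeta$ is a real function with bounded derivatives, then $A^*\zeta-\zeta A$ has order $\frac12$, and
\begin{equation}\label{flux}
\frac d{dt}\la\zeta v,v\ra=\la i(A^*\zeta-\zeta A)v,v\ra+2\Re\la\zeta F',v\ra .
\end{equation}
This identity is justified by Friedrichs mollifiers, whose commutators with $A$ are uniformly of order $\frac12$ and tend to zero strongly.

Set $e_k(t)=\|\chi_kv(t)\|_{L^2}^2$. The finite sums $\zeta=\sum\pm\chi_k^2$ have uniformly bounded derivatives, so for them the right side of \eqref{flux} is $O(1)$. For almost every $t$ we may choose the signs to be those of $e_k'(t)$, which gives $\sum_k|e_k'(t)|\lesssim1$. Therefore
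\[
\sum_k\sup_te_k(t)\le\sum_ke_k(0)+\int_0^T\sum_k|e_k'(t)|\,dt\lesssim1 .
\]
By \eqref{local}, this bounds $\Phi$ in $\ell^2L^\infty H^{s-\frac14}$.

Next, $\eta$ is bounded in $\ell^2L^\infty H^{s-1}$, because $\eta$ and $\p_t\eta$ are bounded in $L^\infty H^{s-1}$. The first identity in \eqref{inverse} improves this to $\ell^2L^\infty H^s$. A second application gives $\ell^2L^\infty H^{s+\frac14}$.
\end{proof}

We now define the majorant
\[
\mu(x)=C\sum_k\la x-k\ra^{-d-1}\sup_t\|\chi_k\eta(t)\|_{H^{s+\frac14}}^2 .
\]
Since $s+\frac14>\frac94+\frac d2$, for a suitable $C$ we have
\begin{equation}\label{mu}
\sup_t\|\nabla\eta(t)\|^2_{C^{5/4}(B(x,2))}\le\mu(x),\qquad
\int\mu\,dx\lesssim1,\qquad|\p^\alpha\mu|\lesssim_\alpha\mu .
\end{equation}
The last property implies that $\mu(x)\lesssim\int_{B(x,1)}\mu$.

For $0<\kappa\le1$, let $\eta^\kappa$ be the convolution in $x$ of $\eta$ with a standard mollifier supported in $B_\kappa$, and let $a^\kappa$ be the corresponding symbol. It satisfies the first bound in \eqref{mu} on $B(x,1)$. Moreover
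\begin{equation}\label{moll}
|\nabla(\eta-\eta^\kappa)|+|\nabla^2(\eta-\eta^\kappa)|\lesssim\kappa^{\frac14}\mu^{\frac12}.
\end{equation}

\section{Nontrapping surfaces}\label{s:nontrap}

Since $a$ is homogeneous of degree one, $H_a$ induces a vector field on the cosphere bundle $\{|\xi|=1\}$. We denote its flow by $\phi_\tau(z)=(x(\tau),\xi(\tau))$, where $\tau$ is arclength on the surface. The time $t$ is frozen in this flow. Functions on the cosphere bundle are identified with symbols homogeneous of degree zero, and $\nabla q$ denotes their gradient in $(x,\xi)$ at $|\xi|=1$.

The uniqueness of geodesics under a curvature bound goes back to Hartman \cite{Hart}. We need a quantitative form.

\begin{lemma}\label{l:flow}
Let $\nabla\eta$ and $\nabla\tilde\eta$ be bounded in $C^1$, with $\nabla^2\eta$ uniformly continuous. Then any trajectories $z$ and $\tilde z$ of the two flows satisfy
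\[
|z(\tau)-\tilde z(\tau)|\le Ce^{C|\tau|}\big(|z(0)-\tilde z(0)|+\|\nabla\eta-\nabla\tilde\eta\|_{C^1}\big),
\]
where $C$ depends only on the $C^1$ bounds. In particular the trajectories of $\eta$ are unique.
\end{lemma}

\begin{proof}
Suppose first that $\eta$ is smooth. The map $(x,\xi)\mapsto(x,\p_\xi a)$ conjugates $\phi_\tau$ to the geodesic flow on the unit tangent bundle, and is bi-Lipschitz with controlled constants. A variation $J$ of geodesics solves the Jacobi equation, and by the Gauss equation the curvature tensor is $O(|\nabla^2\eta|^2)$. Hence $J$ and its covariant derivative grow at most like $e^{C|\tau|}$. The Christoffel symbols are bounded, so the same holds for the ordinary derivative of $J$. Thus
\begin{equation}\label{lip}
|d\phi_\tau|\le Ce^{C|\tau|}.
\end{equation}
The two vector fields differ by $O(\|\nabla\eta-\nabla\tilde\eta\|_{C^1})$. Differentiating $\phi_{\tau-\tau'}(\tilde z(\tau'))$ in $\tau'$ and using \eqref{lip} gives the result.

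In general, compare both $z$ and $\tilde z$ with the flow of $\eta^\kappa$, and let $\kappa\to0$.
\end{proof}

The symbol $a-|\xi|$ vanishes to second order at $\nabla\eta=0$. So by \eqref{mu}, for each of the surfaces $\eta(t)$ and $\eta^\kappa(t)$,
\begin{equation}\label{flat}
|H_aq-\xi\cdot\nabla_xq|\lesssim\mu(x)|\nabla q|,\qquad|\xi|=1 .
\end{equation}
Let $\epsilon>0$ be small, depending only on $M$, and fix $R\ge2$ such that
\begin{equation}\label{R}
\int_{|x|>R/2}\mu\,dx\le\epsilon .
\end{equation}
Then $\mu\lesssim\epsilon$ for $|x|\ge R$. We write $\cos\theta=x\cdot\xi/(|x||\xi|)$. The next lemma corresponds to \cite[Lemma 5.1]{MMT3}.

\begin{lemma}\label{l:escape}
Consider any of the surfaces $\eta(t)$ and $\eta^\kappa(t)$. A trajectory which starts at a point with $|x|\ge4R$ and $\cos\theta\ge-\frac12$ satisfies
\[
|x(\tau)|\ge\tfrac12|x|+\tfrac25\tau,\qquad\tau\ge0 .
\]
Every forward trajectory either tends to infinity or eventually remains in $\bar B_{4R}$.
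\end{lemma}

\begin{proof}
Let $\xi=\xi(0)$, and make the bootstrap assumption $|\dot x-\xi|\le\frac1{10}$ on $[0,\tau_0]$. Since $\cos\theta\geq-\frac12$, we have $|x+\tau\xi|\ge\frac12(|x|+\tau)$. So the claimed inequality holds on $[0,\tau_0]$. Also $\dot x\cdot\xi\ge\frac9{10}$, so the curve spends a bounded time in each unit ball. Hence
\[
\int_0^{\tau_0}\mu(x(\tau))\,d\tau\lesssim\int_{|x|>R}\mu\,dx\le\epsilon .
\]
By \eqref{flat} we get $|\xi(\tau)-\xi|\lesssim\epsilon$, and then $|\dot x-\xi|\lesssim\epsilon$. This closes the bootstrap.

A trajectory which does not tend to infinity must therefore have $\cos\theta<-\frac12$ whenever $|x|\ge4R$. At such points $\frac d{d\tau}|x|\le-\frac14$, which proves the last assertion.
\end{proof}

Our last parameter is
\[
L=\sup\{\text{length of }\Gamma:\ \Gamma\text{ is a geodesic arc of }\eta(t)\text{ lying over }\bar B_{8R},\ t\in[0,T]\}.
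\]
Note that $L\ge8R$.

\begin{prop}\label{p:L}
a) The set of times at which $\eta(t)$ is nontrapping is open. If it equals $[0,T]$, then $L<\infty$.

b) If $L<\infty$ and $\kappa\le e^{-CL}$ with $C$ large, then every trajectory of $\eta^\kappa(t)$ which starts over $\bar B_{6R}$ satisfies $|x(\tau)|>2R$ for all $\tau\ge L+1$.
\end{prop}

\begin{proof}
a) Suppose that $t_n\to t$, and that $\eta(t_n)$ has a geodesic arc of length $n$ over $\bar B_{8R}$. The map $t\mapsto\nabla\eta(t)$ is continuous into $C^1$. By compactness and Lemma~\ref{l:flow}, $\eta(t)$ has a geodesic ray over $\bar B_{8R}$, and so it is trapping. By Lemma~\ref{l:escape}, every trapping time has arcs of all lengths over $\bar B_{8R}$. Both claims follow.

b) The trajectory of $\eta(t)$ with the same initial point leaves $\bar B_{8R}$ by time $L+1$. By Lemma~\ref{l:flow} and \eqref{moll}, the trajectory of $\eta^\kappa(t)$ stays within distance $1$ of it. So it reaches $|x|=7R$ by time $L+1$. The first time it does so we have $\dot x\cdot x\ge0$, hence $\cos\theta\ge-\frac12$. Now apply Lemma~\ref{l:escape}.
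\end{proof}

\section{The Linear Flow}\label{s:lin}

The goal of this section is the following estimate.

\begin{prop}\label{p:lin}
Assume $L<\infty$. If $w\in C([0,T];H^2)$ solves $(\p_t+iA)w=f$, then
\[
\|w\|_{X^{1/4}}\le e^{CL}\big(\|w\|_{L^\infty L^2}+\|f\|_{L^1L^2}\big).
\]
\end{prop}

We fix a ball $B(x_0,\ell)$ with $\ell\geq1$. All constants below are independent of $x_0$ and $\ell$. The parameter $\kappa$, which is at least as small as in Proposition~\ref{p:L}, will be fixed in Section~\ref{ss:garding}. We write $H=H_{a^\kappa(t)}$, and we let $\mathbf 1_{in}$ be the indicator function of
\[
\{4R\le|x|\le6R,\ \cos\theta\le-\tfrac12\}.
\]

\subsection{The incoming multiplier}
Define
\[
\nu(\varrho)=\int_{|y|>R/2}\la\varrho-|y|\ra^{-2}\mu(y)\,dy,\qquad
\rho(\varrho)=\epsilon^{-\frac12}\int_\varrho^\infty\nu .
\]
Then $\mu(x)\lesssim\nu(|x|)$ for $|x|\ge R$, and $0\le\rho\lesssim\epsilon^{1/2}$. In particular $\rho\le\frac1{10}$. In the region $\{|x|\ge R,\ \cos\theta\le-\frac14\}$, the bound \eqref{flat} gives
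\[
H|x|\le-\frac18,\qquad
H\big(\cos\theta+\rho(|x|)\big)\ge\frac{\sin^2\theta}{|x|}-C\mu+\frac18\epsilon^{-\frac12}\nu\ge0 .
\]
Let $\zeta_1$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-\frac13]$ and to $0$ on $[-\frac14,\infty)$. Let $\zeta_2$ be smooth and nondecreasing, zero on $(-\infty,1]$, constant on $[7,\infty)$, and such that $\zeta_2'\ge1$ on $[4,6]$. We set
\[
q_{in}=-\zeta_1\big(\cos\theta+\rho(|x|)\big)\,\zeta_2(|x|/R).
\]
This symbol is supported in the above region, and all its derivatives are bounded. Both terms in $Hq_{in}$ are nonnegative, and
\begin{equation}\label{qin}
Hq_{in}\ge\frac1{8R}\mathbf 1_{in}.
\end{equation}

\subsection{The multiplier in the compact region}
Let $\zeta_R\ge0$ be a cutoff which equals $1$ on $B_R$ and is supported in $B_{2R}$. Using the flow of $\eta^\kappa(t)$, define for $|x|\le6R$
\[
\tilde q(t,x,\xi)=-\int_0^{L+1}\zeta_R(x(\tau))\,d\tau .
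\]
By Proposition~\ref{p:L} b) we have $H\tilde q=\zeta_R$. By Lemma~\ref{l:escape}, $\tilde q$ vanishes where $|x|\ge4R$ and $\cos\theta\ge-\frac12$.

Let $q_{comp}$ be the product of $\tilde q$ with a cutoff on the scale $R$ which equals $1$ on $B_{4R}$ and is supported in $B_{6R}$. Then
\begin{equation}\label{qcomp}
Hq_{comp}\ge\zeta_R-\frac{CL}R\mathbf 1_{in},\qquad|q_{comp}|+|\nabla q_{comp}|\le e^{CL}.
\end{equation}
The gradient bound comes from \eqref{lip}, and it is important that it does not depend on $\kappa$.

The higher derivatives of the flow, including those with one derivative in $t$, solve linear equations whose fundamental matrix is $d\phi_\tau$. Their source terms are polynomial in $\kappa^{-1}$ and in derivatives of lower order. So the corresponding derivatives of $q_{comp}$ are bounded by powers of $\kappa^{-1}e^{L}$.

\subsection{The exterior multiplier}
Here we use one dimensional multipliers in the coordinate directions, in the spirit of the small data theory in \cite{MMT1}. For $1\le j\le d$ and $y\in\R$, set
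\[
\omega_j(y)=\frac1\ell\Big\la\frac{y-x_{0,j}}\ell\Big\ra^{-2}+\frac1\epsilon\int_{|x|>R/2}\la y-x_j\ra^{-2}\mu(x)\,dx .
\]
By \eqref{R}, $\omega_j$ is bounded in $L^1\cap L^\infty$ by a constant independent of $\epsilon$. Also $|\omega_j^{(n)}|\lesssim_n\omega_j$. Define
\[
q_{ext}=\sum_{j=1}^d\frac{\xi_j}{|\xi|}\int_{-\infty}^{x_j}\omega_j(y)\,dy,\qquad
\omega(x)=\Big(\sum_{j=1}^d\omega_j(x_j)^{-1}\Big)^{-1}.
\]
All derivatives of $q_{ext}$ are bounded independently of $\epsilon$. The function $\omega$ is comparable to $\min_j\omega_j(x_j)$, and so
\[
\omega\gtrsim\ell^{-1}\ \text{ on }B(x_0,\ell),\qquad\omega\gtrsim\epsilon^{-1}\mu\ \text{ for }|x|\ge R .
\]
For $|\xi|=1$ we have $\xi\cdot\nabla_xq_{ext}=\sum_j\omega_j\xi_j^2\ge\omega$. Hence $Hq_{ext}\ge\omega-C\mu$, by \eqref{flat}. If $\epsilon$ is small and $C_1$ is large, this gives
\begin{equation}\label{qext}
Hq_{ext}+C_1\zeta_R\ge W:=\tfrac12\omega+\mu .
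\end{equation}
The weight $W$ is positive and bounded, and $|\p^\alpha W|\lesssim_\alpha W$.

We now add the three multipliers,
\[
q=q_{ext}+C_1q_{comp}+C_2q_{in},\qquad C_2=CL .
\]
By \eqref{qin}, \eqref{qcomp} and \eqref{qext},
\begin{equation}\label{q}
H_{a^\kappa}q\ge W,\qquad|\nabla q|\le e^{CL},
\end{equation}
with $C$ independent of $\kappa$.

\subsection{The positive commutator estimate}\label{ss:garding}
Let
\[
b=\{a^{\frac32},q\},\qquad b^\kappa=\{(a^\kappa)^{\frac32},q\},\qquad b^\flat=\{|\xi|^{\frac32},q\}.
\]
By \eqref{q} there is $c_0=c_0(M)>0$ such that $b^\kappa\ge3c_0W|\xi|^{1/2}$. Since $a^{3/2}-|\xi|^{3/2}$ vanishes to second order at $\nabla\eta=0$, the bounds \eqref{mu}, \eqref{moll} and \eqref{q} give
\[
|b-b^\kappa|\le e^{CL}\kappa^{\frac14}\mu|\xi|^{\frac12}.
\]
We now fix $\kappa=e^{-C'L}$, with $C'$ so large that
\begin{equation}\label{bdiff}
|b-b^\kappa|\le c_0W|\xi|^{\frac12}.
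\end{equation}
From here on, every seminorm of $q$ and $\p_tq$ that we use is bounded by $e^{CL}$. We decompose
\begin{equation}\label{split}
b=\big(b^\kappa-3c_0W|\xi|^{\frac12}\big)+c_0W|\xi|^{\frac12}+e^2,\qquad
e=\big(2c_0W|\xi|^{\frac12}+b-b^\kappa\big)^{\frac12}.
\end{equation}

\begin{lemma}\label{l:sqrt}
We have $e\in\Gamma^{1/4}_{1/2}$, with each seminorm bounded by $e^{CL}$.
\end{lemma}

\begin{proof}
By homogeneity we may take $|\xi|=1$. Let $Q=B(x,1)$. The difference $b-b^\flat$ is a sum of terms $\p_i\eta\,\p_j\eta$ and $\p_i\eta\,\p_j\p_k\eta$, multiplied by smooth functions of $(\nabla\eta,\xi)$ and by first derivatives of $q$. The same holds for $b^\kappa-b^\flat$, with $\eta^\kappa$ in place of $\eta$.

For the supremum norm we estimate both factors by \eqref{mu}. For the H\"older norm we estimate the factor $\p_i\eta$ by \eqref{mu}, and the other one by $\|\nabla\eta\|_{C^{3/2}}\lesssim1$. As $\mu\le W$, this gives
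\[
\|\p_\xi^\alpha(b-b^\kappa)\|_{L^\infty(Q)}\le e^{CL}W(x),\qquad
\|\p_\xi^\alpha(b-b^\kappa)\|_{C^{1/2}(Q)}\le e^{CL}W(x)^{\frac12}.
\]
Now write
\[
e=W^{\frac12}|\xi|^{\frac14}(2c_0+k)^{\frac12},\qquad k=\frac{b-b^\kappa}{W|\xi|^{1/2}} .
\]
We have $|k|\le c_0$ by \eqref{bdiff}. The $\xi$ derivatives of $k$ are bounded by $e^{CL}$ in $L^\infty(Q)$, and by $e^{CL}W(x)^{-1/2}$ in $C^{1/2}(Q)$. By the chain and product rules, the same two bounds hold for the $\xi$ derivatives of $(2c_0+k)^{1/2}$. The factor $W^{1/2}$ compensates for the loss in the second bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lin}]
The first symbol in \eqref{split} is smooth and nonnegative, so (P4) applies to it. The second is the square of the smooth symbol $c_0^{1/2}W^{1/2}|\xi|^{1/4}$. For the third, Lemma~\ref{l:sqrt} and (P2) with $\rho=\frac12$ show that $T_{e^2}-T_e^*T_e$ has order $0$. Altogether,
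\[
\Re\la T_bw,w\ra\ge c_0\|W^{\frac12}\Lambda^{\frac14}w\|_{L^2}^2-e^{CL}\|w\|_{L^2}^2 .
\]
We insert this in \eqref{virial} and integrate in time, to obtain
\[
\|W^{\frac12}\Lambda^{\frac14}w\|_{L^2L^2}\le e^{CL}\big(\|w\|_{L^\infty L^2}+\|f\|_{L^1L^2}\big).
\]
Since $W\gtrsim\ell^{-1}$ on $B(x_0,\ell)$, it remains to take the supremum over $x_0$ and $\ell$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:p1}

Part a) is contained in Proposition~\ref{p:L}, which also shows that $L<\infty$ under the hypothesis of part b).

As in \cite{ABZ}, we pass to the $L^2$ level by using functions of $a$. For $0\le\delta\le1$ set
\[
\beta_\delta=\frac{a^s}{1+\delta a^2},\qquad w_\delta=T_{\beta_\delta}\Phi .
\]
The symbols $\beta_\delta$ are bounded in $\Gamma^s_{3/2}$, and their time derivatives are bounded in $\Gamma^s_0$. Moreover $\{a^{3/2},\beta_\delta\}=0$. By \eqref{para} and \eqref{comm} we therefore have, uniformly in $\delta$,
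\begin{equation}\label{weq}
(\p_t+iA)w_\delta=f_\delta,\qquad\|w_\delta\|_{L^\infty L^2}+\|f_\delta\|_{L^\infty L^2}\lesssim1 .
\end{equation}
For $\delta>0$ we have $w_\delta\in C([0,T];H^2)$, so Proposition~\ref{p:lin} gives $\|w_\delta\|_{X^{1/4}}\le e^{CL}$. Letting $\delta\to0$, we get the same bound for $w=T_{a^s}\Phi$.

By (P2), $\Phi-T_{a^{-s}}w$ is bounded in $L^\infty H^{s+1}$, which embeds in $X^{s+\frac14}$. So by pseudolocality,
\begin{equation}\label{PhiX}
\|\Phi\|_{X^{s+1/4}}\le e^{CL}.
\end{equation}
In the same way \eqref{inverse} gives $\|\eta\|_{X^{s+3/4}}\le e^{CL}$, and then $\|\psi\|_{X^{s+1/4}}\le e^{CL}$. The weighted bound follows by summing over dyadic annuli. \qed

\section{Proof of Theorem \ref{t:sharp}}\label{s:p2}

Let $\sigma=\frac14$ in case a). In case b) it suffices to treat one $\sigma>\frac14$ at a time, and then to intersect countably many residual sets.

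Let $a_0$ be the symbol associated with $\eta_0$, and let $\Psi_\tau$ be the Hamilton flow of $a_0^{3/2}$. This flow conserves $a_0$, and it is obtained from that of $a_0$ by the time change $\tau\mapsto\frac32a_0^{1/2}\tau$. So Lemma~\ref{l:flow} and \eqref{lip} apply to it on compact subsets of $\{\xi\ne0\}$.

In case a), Lemma~\ref{l:escape} provides a point $z_0=(x_0,\xi_0)$ whose forward trajectory lies over a ball. We take a cutoff $\zeta$ equal to $1$ on that ball. In case b) we take any $z_0$ with $\xi_0\neq0$, and $\zeta=1$ near $x_0$. Let $\tilde\zeta$ be a cutoff equal to $1$ near the support of $\zeta$.

\subsection{The category argument}
Let $T_n\le1/n$ be a common existence time for the data $(\eta_0,\psi_0)$ with $\|\psi_0\|_{H^s}\le n$, and set
\[
\mathcal B_n=\big\{\psi_0:\ \|\psi_0\|_{H^s}\le n,\ \|\tilde\zeta U\|_{L^2([0,T_n];\cH^{s+\sigma})}\le n\big\}.
\]
These sets are closed in $H^s$, by Theorem~\ref{t:abz} a) and weak lower semicontinuity of the norm. Their union contains every $\psi_0$ for which the conclusion fails. By Baire's theorem, it suffices to show that they have empty interior.

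Suppose that $\psi_0$ is an interior point of $\mathcal B_n$. Take a nonzero real $\varphi\in C_c^\infty$, and set
\[
\varphi_\lambda=\lambda^{\frac d4-s}\varphi\big(\lambda^{\frac12}(x-x_0)\big)\cos(\lambda\xi_0\cdot x).
\]
This family is bounded in $H^s$, and tends to zero in $H^{s'}$ for $s'<s$. If $\varphi$ is small enough, then $\psi_0+\varphi_\lambda\in\mathcal B_n$ for all large $\lambda$.

Let $U^{(\lambda)}$ be the corresponding solutions, and let $w^{(\lambda)}$ be the associated functions $T_{a^s}\Phi$. They satisfy \eqref{weq} uniformly in $\lambda$, each with its own operator $A$. By pseudolocality,
\begin{equation}\label{contra}
\sup_\lambda\|\zeta w^{(\lambda)}\|_{L^2([0,T_n];H^\sigma)}<\infty .
\end{equation}

\subsection{Propagation of the wave packet}
Set $v_\lambda(\tau)=w^{(\lambda)}(\lambda^{-1/2}\tau)$. For $b\in C_c^\infty(\R^d\times(\R^d\setminus0))$ write $b_\lambda=b(x,\xi/\lambda)$. By \eqref{virial} and homogeneity,
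\begin{equation}\label{semi}
\frac d{d\tau}\la T_{b_\lambda}v_\lambda,v_\lambda\ra=\la T_{\{a^{3/2},b\}_\lambda}v_\lambda,v_\lambda\ra+O(\lambda^{-\frac12}),
\end{equation}
where $a$ corresponds to the surface $\eta^{(\lambda)}(\lambda^{-1/2}\tau)$. The right side is bounded. So along a subsequence there are semiclassical measures $\mathfrak m_\tau\ge0$ on $\{\xi\neq0\}$, of bounded mass, such that
\[
\la T_{b_\lambda}v_\lambda(\tau),v_\lambda(\tau)\ra\to\int b\,d\mathfrak m_\tau\qquad\text{for all $b$ and all $\tau\ge0$}.
\]

At time zero the vertical velocities $B^{(\lambda)}$ converge in $L^\infty$. Hence $w^{(\lambda)}(0)$ is the sum of a convergent family in $L^2$ and of $iT_{a_0^s}T_{\pi_0}\varphi_\lambda$. The convergent family does not contribute to $\mathfrak m_0$. Therefore $\mathfrak m_0$ has an atom of some mass $m_0>0$ at $z_0$.

Next, the surfaces $\eta^{(\lambda)}$ are bounded in $L^\infty H^{s+\frac12}$ and uniformly Lipschitz in time with values in $H^{s-1}$. By interpolation, $\nabla\eta^{(\lambda)}(\lambda^{-1/2}\tau)\to\nabla\eta_0$ in $C^1$, locally uniformly in $\tau$. The norm in (P1) involves no $x$ derivatives of the symbol. We may therefore approximate $\{a_0^{3/2},b\}$ by smooth symbols and pass to the limit in \eqref{semi}:
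\[
\frac d{d\tau}\int b\,d\mathfrak m_\tau=\int\{a_0^{\frac32},b\}\,d\mathfrak m_\tau .
\]

Let $\Psi^\kappa$ be the flow for $\eta_0^\kappa$. Test this equation, for $0\le\tau\le\tau_1$, against $b\circ\Psi^\kappa_{\tau_1-\tau}$. By \eqref{lip}, the gradients of these test functions are bounded independently of $\kappa$. Hence
\[
\int b\,d\mathfrak m_{\tau_1}-\int b\circ\Psi^\kappa_{\tau_1}\,d\mathfrak m_0=O\big(\|\nabla\eta_0-\nabla\eta_0^\kappa\|_{C^1}\big).
\]
Letting $\kappa\to0$, we find that $\mathfrak m_\tau$ is the image of $\mathfrak m_0$ under $\Psi_\tau$. In particular it has an atom of mass $m_0$ at $\Psi_\tau(z_0)$.

Along this trajectory $|\xi|$ is bounded below, since $a_0$ is conserved. Suppose that $\zeta=1$ on the trajectory for $0\le\tau\le N$. Then Fatou's lemma gives
\[
\liminf_{\lambda\to\infty}\lambda^{\frac12-2\sigma}\|\zeta w^{(\lambda)}\|^2_{L^2([0,T_n];H^\sigma)}
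\ge\int_0^N\!\!\int\zeta^2|\xi|^{2\sigma}\,d\mathfrak m_\tau\,d\tau\ge c\,m_0N,
\]
with $c>0$ independent of $N$. In case a) we have $\sigma=\frac14$ and $N$ is arbitrary. In case b) we have $\sigma>\frac14$ and some $N>0$ is allowed. In both cases this contradicts \eqref{contra}. \qed

\section{Proof of Theorem \ref{t:str}}\label{s:p3}

In this section constants may depend on the solution and on $T$. We denote by $S_\lambda$ the Littlewood--Paley projection to $\lambda/2\le|\xi|\le2\lambda$. Bounded frequencies are handled by Bernstein's inequality, so we take $\lambda$ large.

\subsection{Short time estimates}
We use a dispersive bound of Koch and Tataru \cite[Section 4]{KT}, which was applied to water waves in \cite{Ng}.

\begin{thm}[\cite{KT}]\label{t:kt}
Let $b(t,x,\xi)$ be a real symbol, continuous in $t$, such that
\[
|\p_x^\alpha\p_\xi^\beta b|\le C_{\alpha\beta}\lambda^{1-|\beta|+\frac12\max(|\alpha|-2,0)},
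\]
and $\p_\xi^2b\ge c\lambda^{-1}I$ for $\lambda/4\le|\xi|\le4\lambda$. Let $S(t,t')$ be the unitary flow of $\p_t+ib^w$, and let $\Pi$ be a smooth cutoff to frequencies $\lambda/3\le|\xi|\le3\lambda$. There is $c'>0$, independent of $\lambda$, such that
\[
\|S(t,t')\Pi\|_{L^1\to L^\infty}\lesssim\lambda^{\frac d2}|t-t'|^{-\frac d2},\qquad|t-t'|\le c' .
\]
\end{thm}

We need it for symbols which vary on a spatial scale $\ell$.

\begin{lemma}\label{l:short}
Let $1\le\ell\lesssim\lambda^{1/2}$ and $t_*=\ell\lambda^{-1/2}$. Let $b$ be real and continuous in $t$, and assume that for $\lambda/8\le|\xi|\le8\lambda$,
\[
|\p_x^\alpha\p_\xi^\beta b|\lesssim_\beta\lambda^{\frac32-|\beta|}\ell^{-|\alpha|}\quad(|\alpha|\le2),\qquad
\p_\xi^2b\ge c\lambda^{-\frac12}I .
\]
Then every $u$ with spectrum in $\lambda/2\le|\xi|\le2\lambda$ satisfies
\begin{equation}\label{short}
\|u\|_{L^pL^r}\lesssim\lambda^{\frac1{2p}}\Big(t_*^{-\frac12}\|u\|_{L^2L^2}+t_*^{\frac12}\|(\p_t+iT_b)u\|_{L^2L^2}\Big).
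\end{equation}
\end{lemma}

\begin{proof}
Cut $b$ off to $|\xi|\approx\lambda$, and truncate its $x$ frequencies at $(\lambda/\ell)^{1/2}$. Call the result $\tilde b$. The truncation changes the symbol by $O(\lambda^{3/2}\ell^{-2}\cdot\ell\lambda^{-1})=O(t_*^{-1})$, with corresponding bounds for the $\xi$ derivatives. In particular it preserves the convexity. Passing to the Weyl quantization produces an error of the size of $\p_x\p_\xi b$, which is again $O(t_*^{-1})$. So it suffices to prove \eqref{short} with $\tilde b^w$ in place of $T_b$.

Rescale $x$ by $\ell$ and $t$ by $t_*$. The new symbol $t_*\tilde b(t_*t,\ell x,\xi/\ell)$ satisfies the hypotheses of Theorem~\ref{t:kt} at frequency $\ell\lambda$. In the original variables we obtain
\[
\|\Pi S(t,t')\Pi\|_{L^1\to L^\infty}\lesssim\big(\lambda^{\frac12}|t-t'|^{-1}\big)^{\frac d2},\qquad|t-t'|\le c't_* ,
\]
where we take $\Pi u=u$. On an interval $J$ with $|J|\approx t_*$ and $|J|\le c't_*$, the $TT^*$ argument then gives
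\[
\|\Pi S(\cdot,t')u_0\|_{L^p(J;L^r)}\lesssim\lambda^{\frac1{2p}}\|u_0\|_{L^2}.
\]
Choose $t'\in J$ with $\|u(t')\|_{L^2}\le|J|^{-1/2}\|u\|_{L^2(J;L^2)}$. Duhamel's formula and the Cauchy--Schwarz inequality now give \eqref{short} on $J$. Finally we sum over a partition of $[0,T]$ into such intervals, using $p\ge2$.
\end{proof}

\subsection{The local estimate}
Let $u=\zeta\Phi$ with $\zeta\in C_c^\infty$. The commutator $[A,\zeta]$ is pseudolocal of order $\frac12$. So by \eqref{para} and \eqref{PhiX},
\[
\|u\|_{L^2H^{s+1/4}}+\|(\p_t+iA)u\|_{L^2H^{s-1/4}}\lesssim1,
\]
uniformly over the translates of $\zeta$.

Since $s>\frac52+\frac d2$, we have $a\in\Gamma^1_2$. The symbol $a^{3/2}$ is strictly convex in $\xi$. Thus Lemma~\ref{l:short} applies with $\ell=1$ to
\[
b=a^{\frac32}+V_{<\lambda^{1/2}}\cdot\xi,
\]
where the subscript denotes a frequency truncation. At frequency $\lambda$, both $A-T_b$ and $[A,S_\lambda]$ have norm $O(\lambda^{1/2})$. We obtain
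\[
\|S_\lambda u\|_{L^pL^r}\lesssim\lambda^{\frac1{2p}-s}c_\lambda,\qquad\sum_{\lambda\text{ dyadic}}c_\lambda^2\lesssim1 .
\]
As $p,r\ge2$, the Littlewood--Paley inequality gives $\zeta\Phi\in L^pW^{\sigma_0,r}$.

To return to $U$ we use \eqref{inverse}, (P1) and pseudolocality. The remainders in \eqref{inverse} gain one derivative. This suffices, because $\frac d2-\frac dr<1$ and so $H^{\sigma+1}\subset W^{\sigma,r}$. Part a) follows.

\subsection{The global estimate}
Fix $\lambda$ and a large constant $\ell_0$. Take a dyadic partition of unity in $x$, consisting of
\begin{itemize}
\item a cutoff to $|x|\lesssim\ell_0$, whose contribution is bounded by the local estimate;
\item cutoffs $\zeta_\ell$ to $\ell/2\le|x|\le2\ell$, for dyadic $\ell_0\le\ell<\ell_1$, where $\ell_1\approx\lambda^{1/2}$;
\item a last cutoff $\zeta_{\ell_1}$ to $|x|\ge\ell_1/2$.
\end{itemize}
For $\ell_0\le\ell\le\ell_1$, let $\vartheta_\ell$ be a cutoff on the scale $\ell$ which vanishes for $|x|\le\ell/8$ and equals $1$ for $|x|\ge\ell/4$. Set
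\[
b=|\xi|^{\frac32}+\vartheta_\ell\big(a^{\frac32}-|\xi|^{\frac32}\big)+\vartheta_\ell V\cdot\xi .
\]
By the decay hypothesis, the second term is $O(\ell^{-2})$ in $\Gamma^{3/2}_2$ and the third is $O(\ell^{-1})$ in $\Gamma^1_2$. Since $\ell\lesssim\lambda^{1/2}$, the hypotheses of Lemma~\ref{l:short} hold if $\ell_0$ is large. Also $\vartheta_\ell\gamma_{1/2}$ is $O(\ell^{-1})$ in $\Gamma^{1/2}_0$.

We have
\[
(\p_t+iT_b)(\zeta_\ell\Phi)=\zeta_\ell F+i[T_b,\zeta_\ell]\Phi+i\zeta_\ell(T_b-A)\Phi .
\]
The symbol of $T_b-A$ equals $-\vartheta_\ell\gamma_{1/2}$ plus a symbol supported in $|x|\le\ell/4$. The latter contributes a uniformly smoothing operator, because its support is at distance $\gtrsim\ell$ from that of $\zeta_\ell$. The remaining operators acting on $\Phi$ are pseudolocal of order $\frac12$, with norm $O(\ell^{-1})$. Likewise $[T_b,S_\lambda]$ has norm $O(\ell^{-1}\lambda^{1/2})$.

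Let $u=S_\lambda(\zeta_\ell\Phi)$. If $\ell<\ell_1$, we may replace $\Phi$ in these terms by $\tilde\zeta_\ell\Phi$, modulo errors bounded in $L^\infty H^s$. Here $\tilde\zeta_\ell$ is a cutoff to a larger annulus. By \eqref{PhiX} we have $\|\tilde\zeta_\ell\Phi\|_{L^2H^{s+1/4}}\lesssim\ell^{1/2}$. It follows that
\[
\|u\|_{L^2L^2}\lesssim t_*^{\frac12}\lambda^{-s},\qquad
\|(\p_t+iT_b)u\|_{L^2L^2}\lesssim t_*^{-\frac12}\lambda^{-s}.
\]
If $\ell=\ell_1$, then $t_*\approx1$ and $\ell^{-1}\lambda^{1/2}\approx1$, and the same bounds follow from \eqref{para} alone.

We apply Lemma~\ref{l:short} to each of the $O(\log\lambda)$ pieces, and conclude that
\[
\|S_\lambda\Phi\|_{L^pL^r}\lesssim\lambda^{\frac1{2p}-s}\log\lambda .
\]
Hence $\Phi\in L^pW^{\sigma,r}$ for all $\sigma<\sigma_0$. Part b) now follows from \eqref{inverse} as before. \qed

\end{document}
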